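\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Counting positive interior transmission eigenvalues without a volume condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate from below the number of positive interior transmission eigenvalues (ITEs) of an isotropic medium with index of refraction $\sqrt{n(x)}$. The contrast $n-1$ keeps its sign near the boundary, but it may change sign inside and may vanish at the boundary at any rate. Let $\gamma$ be the difference between the Euclidean and the optical volumes. We prove the Weyl type bound with the coefficient $|\gamma|$ for bounded measurable $n$ in an arbitrary bounded domain. For smooth media whose contrast vanishes to at most a finite order, the remainder is $O(\lambda^{(d-1)/2})$ for both signs of $\gamma$. If $\gamma=0$, the Weyl bound is empty, and we show that a smooth medium still has at least $c\lambda^{(d-1)/2}$ ITEs below $\lambda$. The same order is obtained along a sequence of $\lambda$ for wide classes of non-smooth media.
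\end{abstract}

\textbf{Key words:} interior transmission eigenvalue, counting function, Weyl formula, Morse index, heat trace.

\section{Introduction.}

Let $\OO\subset\mathbb R^d$, $d\geq2$, be a bounded domain, and let $n$ be a real measurable function with $0<\inf n\leq\sup n<\infty$. A number $\lambda>0$ is an \textit{interior transmission eigenvalue} (ITE) if the problem
\begin{gather}
-\Delta u-\lambda u=0,\qquad -\Delta v-\lambda n(x)v=0,\qquad x\in\OO,\label{p1}\\
u-v\in H^2_0(\OO),\qquad |n-1|^{1/2}u\in L^2(\OO),\label{p2}
\end{gather}
has a non-zero locally square integrable solution. The multiplicity of an ITE is the dimension of the space of solutions. The weight in (\ref{p2}) matters only if $n-1$ vanishes at the boundary; this definition is compared with the usual ones in the Attachment. We write $N_T(\lambda)\leq\infty$ for the number of ITEs in $[1,\lambda]$, counted with multiplicities.

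Let $\rho(x)=\operatorname{dist}(x,\partial\OO)$. Our standing assumption is that there are $\sigma=\pm1$ and $\delta>0$ such that
\begin{equation}\label{H}
\operatorname*{ess\,inf}_{\varepsilon<\rho(x)<\delta}\sigma(n(x)-1)>0\quad\text{for each }\varepsilon\in(0,\delta).
\end{equation}
Much of the literature uses the stronger condition
\begin{equation}\label{Hu}
\sigma(n(x)-1)\geq c>0\quad\text{when }\rho(x)<\delta.
\end{equation}
Put $c_d=\omega_d/(2\pi)^d$, where $\omega_d$ is the volume of the unit ball, and
\[
\gamma=\sigma\Big(Vol(\OO)-\int_\OO n^{d/2}dx\Big).
\]

Sylvester \cite{Sy} proved that the ITEs are discrete under condition (\ref{Hu}). If $n-1$ has one sign in the whole domain, then there are infinitely many positive ITEs \cite{CGH}. Serov and Sylvester \cite{SS} estimated their number for positive contrasts that behave like powers of $\rho$.

The counting of positive ITEs for contrasts that change sign is due to Lakshtanov and Vainberg. In \cite{LV1}, they considered smooth $n$ and $\partial\OO$ such that either $n\neq1$ on $\partial\OO$, or $n\equiv1$ and $\partial_\nu n\neq0$ there ($\nu$ is the outward normal). They proved that
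\begin{equation}\label{lv}
N_T(\lambda)\geq c_d\gamma\lambda^{d/2}+O(\lambda^{(d-1)/2})\quad\text{if }\gamma>0.
\end{equation}
In \cite{LV2} (see also \cite{LV3}), they replaced $\gamma$ by $|\gamma|\neq0$ for smooth media with $n\neq1$ on $\partial\OO$, with the larger remainder $O(\lambda^{\frac d2-\frac1{2d}})$. These bounds say nothing when $\gamma=0$. The survey \cite[Section 2.2]{CV} reports a recent theorem according to which the set of positive ITEs is infinite whenever $\partial\OO$ is Lipschitz, $n\in L^\infty$ and (\ref{Hu}) holds. That statement contains no estimate on $N_T$ and does not allow $n-1$ to vanish at the boundary. We do not use it.

We keep the counting scheme of \cite{LV1}, which goes back to Friedlander \cite{Fr}, but replace the Dirichlet-to-Neumann maps by a quadratic form that needs no smoothness. Forms on spaces of solutions were used in \cite{Ki} to prove discreteness. Let $(n_1,n_2)=(n,1)$ if $\sigma=1$ and $(n_1,n_2)=(1,n)$ if $\sigma=-1$. Then $q:=n_1-n_2$ is positive near $\partial\OO$, and $\gamma=\int_\OO(n_2^{d/2}-n_1^{d/2})dx$. Put
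\[
A_j=A_j(\lambda)=-\Delta-\lambda n_j,\qquad a_j(w)=\int_\OO(|\nabla w|^2-\lambda n_j|w|^2)dx,
\]
and let $N_j(\lambda)$ be the number of Dirichlet eigenvalues of $-n_j^{-1}\Delta$ that are less than $\lambda$. From now on, $u$ and $v$ denote solutions of $A_1u=0$ and $A_2v=0$ (problem (\ref{p1}),(\ref{p2}) is symmetric in the two functions). Define
\begin{gather*}
X_\lambda=\{u\in L^2(\OO):A_1u=0\},\qquad Z_\lambda=X_\lambda\times H^1_0(\OO),\\
Q_\lambda(u,w)=a_2(w)+\lambda\int_\OO q\,\big(2\,{\rm Re}\,u\overline w+|u|^2\big)dx,\qquad I(\lambda)=\ind Q_\lambda|_{Z_\lambda}-N_1(\lambda).
\end{gather*}
Here $\ind$ is the maximal dimension of a subspace on which a form is negative. If $u\in X_\lambda\cap H^1$, then $Q_\lambda(u,w)=a_2(u+w)-a_1(u)$. The two main lemmas describe the function $I$.

\begin{lemma}\label{L1}
Let (\ref{H}) hold. Then $I(\lambda)$ is finite, and $|I(\lambda)-I(1)|\leq N_T(\lambda)$ for $\lambda\geq1$.
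\end{lemma}

\begin{lemma}\label{L2}
Let (\ref{H}) hold. Then
\[
0\leq I(\lambda)-\big(N_2(\lambda)-N_1(\lambda)\big)=o(\lambda^{d/2}),\quad\lambda\to\infty.
\]
The right-hand side can be replaced by $O(\lambda^{(d-1)/2})$ if $\partial\OO\in C^\infty$, $n\in C^\infty(\overline\OO)$ and, for some integer $r\geq0$,
\begin{equation}\label{fin}
|n-1|\geq c\rho^r\quad\text{when }\rho<\delta.
\end{equation}
\end{lemma}

Our results are as follows.

\begin{theorem}\label{T1}
Let $\OO$ be an arbitrary bounded domain, and let (\ref{H}) hold. Then
\[
N_T(\lambda)\geq c_d|\gamma|\lambda^{d/2}+o(\lambda^{d/2}),\quad\lambda\to\infty.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\partial\OO\in C^\infty$, $n\in C^\infty(\overline\OO)$, and let (\ref{H}) hold.

1) If (\ref{fin}) holds, then $N_T(\lambda)\geq c_d|\gamma|\lambda^{d/2}+O(\lambda^{(d-1)/2})$.

2) If $\gamma=0$, then there is $c>0$ such that $N_T(\lambda)\geq c\lambda^{(d-1)/2}$ for all large $\lambda$. Condition (\ref{fin}) is not needed here.

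In particular, the set of positive ITEs is infinite for every value of $\gamma$.
\end{theorem}

The last theorem concerns non-smooth media with $\gamma=0$. Let
\[
\Omega(y)=\int_{\OO\cap(\OO-y)}|n(x+y)-n(x)|^2dx.
\]

\begin{theorem}\label{T3}
Let $\OO$ be an arbitrary bounded domain, let (\ref{Hu}) hold, and let $\gamma=0$. Then $\limsup_{\lambda\to\infty}\lambda^{-(d-1)/2}N_T(\lambda)>0$ in each of the following cases:

a) $d=2$ and $\sigma=-1$, or $d\geq3$ and $\sigma=1$ (no regularity of $n$ is required);

b) $\Omega(y)=o(|y|)$ as $y\to0$;

c) $d=3$ and $\Omega(y)=o(|y|\ln\frac1{|y|})$ as $y\to0$.
\end{theorem}

\noindent\textbf{Remark 1.} Theorem \ref{T2} removes the condition $\gamma>0$ from (\ref{lv}) under both boundary assumptions of \cite{LV1}, with no loss in the remainder. The coefficient $c_d|\gamma|$ cannot be increased in general, since it is attained for a ball with constant $n$ \cite{PS}. Case b) of Theorem \ref{T3} includes H\"older functions with exponent greater than $1/2$. Case c) includes piecewise smooth media.

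\noindent\textbf{Remark 2.} When $\gamma=0$, we do not know whether the order $\lambda^{(d-1)/2}$ is optimal, and we have no bound for non-smooth media outside Theorem \ref{T3}. The impenetrable obstacle allowed in \cite{LV1} is not considered here. We do not claim that the ITEs are discrete under (\ref{H}) alone, and the proofs do not use discreteness.

The theorems are proved in Section 2. Section 3 collects the known formulas that we need, and Section 4 contains the proofs of the lemmas.

\section{Proofs of the main theorems.}

\textbf{Proof of Theorem \ref{T1} and of the first part of Theorem \ref{T2}.} By Lemma \ref{L2} and the Weyl formulas (\ref{w1}), (\ref{w2}), the difference $I(\lambda)-c_d\gamma\lambda^{d/2}$ is $o(\lambda^{d/2})$ in the first case and $O(\lambda^{(d-1)/2})$ in the second. It remains to apply Lemma \ref{L1}. \qed

\medskip
In the rest of this section $\gamma=0$. The lemmas imply that
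\begin{equation}\label{basic}
N_2(\lambda)-N_1(\lambda)\leq I(\lambda)\leq N_T(\lambda)+I(1),\quad\lambda\geq1.
\end{equation}
We write $\Theta[m]$ for the Dirichlet heat trace of $-m^{-1}\Delta$ in $\OO$, and $\Theta_j=\Theta[n_j]$.

\medskip\noindent
\textbf{Proof of the second part of Theorem \ref{T2}.} Below, $\epsilon(K)$ denotes quantities that depend only on $K$ and on the medium and tend to zero as $K\to\infty$.

\textit{Step 1. The case when $n\not\equiv1$ on $\partial\OO$.} Since $n_1\geq n_2$ on $\partial\OO$, formula (\ref{heat}) gives
\[
t\int_0^\infty(N_2-N_1)e^{-t\lambda}d\lambda=\Theta_2(t)-\Theta_1(t)=(b+o(1))t^{-\frac{d-1}2},\quad t\to0,
\]
with $b>0$. We estimate $N_2-N_1$ by (\ref{basic}) for $\lambda\leq K/t$, and by $C\lambda^{(d-1)/2}$ for $\lambda>K/t$, see (\ref{w2}). Thus $N_T(K/t)\geq(b-\epsilon(K)-o(1))t^{-(d-1)/2}$. It remains to fix a large $K$.

From now on, $n\equiv1$ on $\partial\OO$, so that $b=0$. We will show that (\ref{basic}) survives when both media are placed in the same environment. Then we choose an environment that detects the difference between their travel times.

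\textit{Step 2. Comparison on a torus.} Put $\overline\OO$ inside a large flat torus $\mathbb T$. Let $m_2\in C^\infty(\mathbb T)$ be a positive extension of $n_2$, and let $m_1=m_2+q1_\OO$. The function $m_1$ is Lipschitz. Let $L_j=-m_j^{-1}\Delta$ in $L^2(\mathbb T,m_jdx)$. These two spaces share the subspace of functions that vanish in $\OO$. Let $V$ be a bounded self-adjoint operator in this subspace, extended by zero. Denote by $N_j^V(\lambda)$ the number of eigenvalues of $L_j+V$ below $\lambda$. We claim that
\begin{equation}\label{env}
g^V(\lambda):=N_2^V(\lambda)-N_1^V(\lambda)\leq I(\lambda)
\end{equation}
if $\lambda>0$ is not a Dirichlet eigenvalue of $-n_1^{-1}\Delta$ in $\OO$.

Indeed, let $b_j$ be the form of $L_j+V-\lambda$. Each $f\in H^1(\mathbb T)$ can be uniquely written as $f=u+w$, where $w\in H^1_0(\OO)$ and $A_1u=0$ in $\OO$. We have
\[
b_1(f)=b_1(u)+a_1(w),\qquad b_2(f)=b_1(u)+Q_\lambda(u|_\OO,w).
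\]
By the first identity, the form $f\mapsto b_1(u)$ has index $N_1^V-N_1$. The index is subadditive, so the second identity implies (\ref{env}).

Let $h\to+0$, $\|V\|\leq1/h$, and $\zeta=h^2+i\tau h$, where $\tau>0$ will be fixed in Step 4. Put
\[
\Phi_V(t)=\tr e^{-t(L_2+V)}-\tr e^{-t(L_1+V)}=t\int_{\mathbb R}g^V(\lambda)e^{-t\lambda}d\lambda,\quad{\rm Re}\,t>0.
\]
Formula (\ref{w2}) and Dirichlet--Neumann bracketing along $\partial\OO$ show that $g^V\leq C\lambda^{(d-1)/2}$ for $\lambda\geq h^{-2}$. Also, $g^V\leq Ch^{-d/2}$ on $[-1/h,1]$, and $g^V=0$ for $\lambda<-1/h$. On $[1,Kh^{-2}]$ we use (\ref{env}) and (\ref{basic}). Let us integrate these bounds with the non-negative weight
\[
h^2e^{-h^2\lambda}\big(1+{\rm Re}(\theta e^{-i\tau h\lambda})\big),\quad|\theta|=1,
\]
and maximize over $\theta$. We obtain, uniformly in $V$,
\begin{equation}\label{key}
\Phi_V(h^2)+\frac{h^2}{|\zeta|}|\Phi_V(\zeta)|\leq2N_T(Kh^{-2})+(\epsilon(K)+o(1))h^{1-d}.
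\end{equation}

\textit{Step 3. The estimate $\Phi_0(h^2)=o(h^{1-d})$.} Let $m^s=m_2+sq1_\OO$, $0\leq s\leq1$. Let $\mu_k,\phi_k$ be the eigenvalues and eigenfunctions of $-(m^s)^{-1}\Delta$, normalized in $L^2(\mathbb T,m^sdx)$. Then
\[
\frac d{ds}\sum_ke^{-t\mu_k}=\int_\OO q(x)k_s(t,x)dx,\qquad k_s(t,x)=\sum_kt\mu_ke^{-t\mu_k}|\phi_k(x)|^2.
\]
The Nash bound gives $k_s\leq Ct^{-d/2}$. Since $q=O(\rho)$, the layer $\rho<t^{1/3}$ contributes $O(t^{2/3-d/2})$. If $\rho(x)\geq t^{1/3}$, then, by finite propagation speed, $k_s$ changes by $O(t^\infty)$ when $m^s$ is replaced by a smooth extension of $m^s|_\OO$. For such $x$, the interior heat expansion gives
\[
k_s(t,x)=\tfrac d2(4\pi t)^{-d/2}(m^s(x))^{d/2-1}(1+O(t)).
\]
Integration in $s$ yields $\Phi_0(t)=(4\pi t)^{-d/2}\gamma+O(t^{2/3-d/2})$. Hence $\Phi_0(h^2)=O(h^{4/3-d})$.

\textit{Step 4. A ray that distinguishes the media.} Let $x_*$ be a point of $\overline\OO$ farthest from the origin. Then $\nabla m_2(x_*)$ is a non-negative multiple of $x_*$. Indeed, either $n_2\equiv1$, or $n_2=1$ on $\partial\OO$ and $n_2<1$ at nearby points of $\OO$. Let $x(s)$ be a geodesic of the metric $m_2dx^2$ tangent to $\partial\OO$ at $x(0)=x_*$, where $s$ is the Euclidean arc length. Then $x''(0)=\nabla m_2/2m_2$, and so $(|x|^2)''(0)>0$. Thus $x(s)\notin\overline\OO$ for small $s\neq0$.

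Moving this geodesic slightly inwards, we get points $x_0,x_1\notin\overline\OO$, as close to $x_*$ as we wish, such that the unique minimizing $m_2$-geodesic between them meets $\OO$. Let $l$ be its length, and put $\tau=l/2$. The distance between $x_0$ and $x_1$ in the metric $m_1dx^2$ is greater than $l$. For a curve of $m_1$-length at most $l$ would stay near $x_*$, where $m_1\geq m_2$, and so it would be our geodesic. But $m_1>m_2$ on an arc of that geodesic. We fix neighborhoods $U_0,U_1\subset\mathbb T\setminus\overline\OO$ of $x_0,x_1$ whose $m_1$-distance is $l'>l$.

\textit{Step 5. Choice of the coupling.} Let $H=h^2L_2$ and $W=e^{-i\tau H/h}$, so that $e^{-\zeta L_2}=We^{-H}$. The principal symbol of $H$ is $p=|\xi|^2/m_2$. Its Hamiltonian flow $\varphi_\tau$ takes a point $(x_0,\xi_0)$ with $p=1$ to a point over $x_1$. Choose $\chi_j\in C_0^\infty(U_j)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ near $x_j$. Let $0\not\equiv a\in C_0^\infty(T^*\mathbb T)$ be supported so close to $(x_0,\xi_0)$ that $\chi_0=1$, $\chi_1\circ\varphi_\tau=1$ and $p<(l'/l)^2$ on its support. Put
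\[
B=\chi_0\,{\rm Op}_h(a)\,{\rm Op}_h(a)^*\,W^*\chi_1.
\]
The Egorov theorem and the trace formula for semiclassical operators (see \cite[Chapters 14, 15]{Zw}) give
\[
\tr Be^{-\zeta L_2}=(2\pi h)^{-d}\Big(\int|a|^2e^{-p}dxd\xi+o(1)\Big).
\]
Moreover, $\|B\|\leq C$, and the trace norm of $B$ does not exceed $(2\pi h)^{-d}(\int|a|^2+o(1))$. Since ${\rm Re}\,\zeta/4|\zeta|^2\to l^{-2}$, estimate (\ref{gauss}) implies that
\[
|\tr Be^{-\zeta L_1}|\leq(2\pi h)^{-d}\Big(e^{-(l'/l)^2}\int|a|^2dxd\xi+o(1)\Big).
\]
So the two traces differ by at least $ch^{-d}$. Hence one of the self-adjoint operators $B+B^*$ and $i(B-B^*)$, which we call $V_*$, satisfies
\begin{equation}\label{gap}
|\tr V_*e^{-\zeta L_2}-\tr V_*e^{-\zeta L_1}|\geq ch^{-d}.
\end{equation}
By (\ref{gauss}) again, $\tr V_*e^{-h^2L_j}=O(h^\infty)$.

\textit{Step 6. End of the proof.} Take $V=sV_*/h$ with a small constant $s>0$. If ${\rm Re}\,t=h^2$, then the Duhamel formula and the H\"older inequality for Schatten norms give
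\[
\big|\tr e^{-t(L_j+V)}-\tr e^{-tL_j}+t\,\tr Ve^{-tL_j}\big|\leq C|t|^2\|V\|^2h^{-d}.
\]
For $t=h^2$, this and Step 3 show that $\Phi_V(h^2)=o(h^{1-d})$. For $t=\zeta$, this and (\ref{gap}) show that $|\Phi_V(\zeta)-\Phi_0(\zeta)|\geq(cs-Cs^2)h^{-d}$. We fix $s$ so that $cs-Cs^2>0$. Then, for each small $h$, the left-hand side of (\ref{key}) is at least $c'h^{1-d}$, either for this $V$ or for $V=0$. Here $c'>0$ does not depend on $K$. It remains to fix a large $K$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{T3}.} Suppose that $N_T(\lambda)=o(\lambda^{(d-1)/2})$. By (\ref{basic}), for each $\varepsilon>0$,
\begin{equation}\label{contra}
\sigma\big(\Theta[1](y)-\Theta[n](y)\big)\leq\varepsilon y^{-\frac{d-1}2}1_{\{y<1\}}+C_\varepsilon e^{-cy},\quad y>0.
\end{equation}

\textit{Step 1. A trace identity.} We use the Brownian bridge $\beta$ and the loop measure $\mu$ from Section 3. Let $e_t(x)=(4\pi t)^{-d/2}\,\mathbb P(x+\beta\not\subset\OO)$. The Dirichlet heat kernel of $-\Delta$ on the diagonal equals $(4\pi t)^{-d/2}-e_t(x)$. Let $f$ be a non-decreasing function that vanishes near zero and satisfies $\int_0^\infty f(t)t^{-d/2-1}dt<\infty$. Formulas (\ref{loop}) and (\ref{loop2}) give
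\begin{equation}\label{id}
\int_0^\infty f(y)\big(\Theta[1]-\Theta[n]\big)\frac{dy}y=E(f)+J(f),
\end{equation}
where
\begin{gather*}
E(f)=\int_0^\infty\frac{dt}t\int_\OO e_t(x)\big[f(tn(x))-f(t)\big]dx,\\
J(f)=\int\Big[\frac1t\int_0^tf\big(tn(x+\beta_s)\big)ds-f\Big(\int_0^tn(x+\beta_s)ds\Big)\Big]d\mu.
\end{gather*}
The term with $(4\pi t)^{-d/2}$ has dropped out because it is proportional to $\gamma$.

If $\rho(x)\geq\delta$, then $e_t(x)\leq Ct^{-d/2}e^{-c/t}$. Next, $Vol(\OO\setminus(\OO-y))$ is subadditive in $y$ and equals $Vol(\OO)$ for large $|y|$. It is therefore at least $c\min(|y|,1)$. Taking $y=\beta_{t/2}$, we get
\begin{equation}\label{exit}
\int_{\rho<\delta}e_t(x)dx\geq ct^{\frac{1-d}2}\quad\text{for small }t.
\end{equation}

Fix a smooth convex function $f_0$ with $f_0=0$ on $[0,1]$ and $f_0'=1$ on $[2,\infty)$. Let $J_\Lambda=J(f_0(\Lambda\,\cdot))$, $\Lambda\to\infty$. By the Jensen inequality, $J_\Lambda\geq0$. Its integrand vanishes unless $c\leq\Lambda t\leq C$, and then it does not exceed $Ct^{-1}\int_0^t|n(x+\beta_s)-n(x)|^2ds$. Thus
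\[
0\leq J_\Lambda\leq C\Lambda^{d/2}\sup_{s\leq t\leq C/\Lambda}\mathbb E\,\Omega(\beta_s).
\]
Hence $J_\Lambda=o(\Lambda^{d/2})$ in all cases, $J_\Lambda=o(\Lambda^{(d-1)/2})$ in case b), and $J_\Lambda=o(\Lambda\ln\Lambda)$ in case c).

\textit{Step 2. The case $d\geq3$.} Take $f=f_0(\Lambda\,\cdot)$. Put $G=\Lambda\ln\Lambda$ if $d=3$ and $G=\Lambda^{(d-1)/2}$ if $d\geq4$. For $\rho<\delta$, the function $\sigma[f(tn)-f(t)]$ is non-negative, and by (\ref{Hu}) it is at least $c\Lambda t$ when $t\geq C/\Lambda$. The region $\rho\geq\delta$ contributes $O(\Lambda)$ to $E(f)$. So (\ref{exit}) gives $\sigma E(f)\geq cG$. In each of the cases a), b), c), we have $\sigma J(f)\geq-o(G)$. But by (\ref{contra}), $\sigma$ times the left-hand side of (\ref{id}) is at most $C\varepsilon G+C_\varepsilon\Lambda$. This is a contradiction.

\textit{Step 3. The case $d=2$.} Take $f(y)=f_0(\Lambda'y)/\Lambda'-f_0(\Lambda y)/\Lambda$ with $\Lambda'\gg\Lambda$. Then $0\leq f'\leq1$, $f'=1$ on $[2/\Lambda',1/\Lambda]$, and $f'=0$ for $y\geq2/\Lambda$. The values of $t$ comparable to $1/\Lambda$ give $\sigma E(f)\geq c\Lambda^{-1/2}$, the contribution of $\rho\geq\delta$ being exponentially small. By (\ref{contra}), $\sigma$ times the left-hand side of (\ref{id}) is at most $C\varepsilon\Lambda^{-1/2}+C_\varepsilon\Lambda^{-1}\ln\Lambda$. Both bounds are uniform in $\Lambda'$. Finally,
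\[
\sigma J(f)=\sigma(J_{\Lambda'}/\Lambda'-J_\Lambda/\Lambda)\to-\sigma J_\Lambda/\Lambda,\quad\Lambda'\to\infty.
\]
The limit is non-negative in case a) and is $o(\Lambda^{-1/2})$ in case b). We again have a contradiction. \qed

\section{Weyl formulas and heat kernels.}

Let $m$ be a measurable weight bounded between positive constants, and let $N[m]$ be the counting function of the Dirichlet eigenvalues of $-m^{-1}\Delta$ in $\OO$. For every bounded open set $\OO$ we have \cite{BS}
\begin{equation}\label{w1}
N[m](\lambda)=c_d\lambda^{d/2}\int_\OO m^{d/2}dx+o(\lambda^{d/2}).
\end{equation}
If $m$ and $\partial\OO$ are smooth, then \cite[Th. 1.2.1]{SV}
\begin{equation}\label{w2}
N[m](\lambda)=c_d\lambda^{d/2}\int_\OO m^{d/2}dx+O(\lambda^{(d-1)/2}).
\end{equation}
This also holds for the Neumann condition and for smooth domains in a torus. In the smooth Dirichlet case \cite{BG}, as $t\to0$,
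\begin{equation}\label{heat}
\Theta[m](t)=(4\pi t)^{-\frac d2}\int_\OO m^{\frac d2}dx-\frac14(4\pi t)^{-\frac{d-1}2}\int_{\partial\OO}m^{\frac{d-1}2}dS+O(t^{1-\frac d2}).
\end{equation}

Let $L=-m^{-1}\Delta$ on $\mathbb T$, where $m$ is Lipschitz. If the distance between $U_0$ and $U_1$ in the metric $m\,dx^2$ is $l'$, then
\begin{equation}\label{gauss}
\|1_{U_1}e^{-tL}1_{U_0}\|\leq\exp\Big(-\frac{(l')^2\,{\rm Re}\,t}{4|t|^2}\Big),\quad{\rm Re}\,t>0.
\end{equation}
This follows by the method of Davies \cite{Da}. If $\psi$ is the distance to $U_0$ and $\alpha>0$, then the real part of the form of $te^{\alpha\psi}Le^{-\alpha\psi}$ is bounded below by $-\alpha^2|t|^2/{\rm Re}\,t$. Hence the norm in (\ref{gauss}) is at most $\exp(-\alpha l'+\alpha^2|t|^2/{\rm Re}\,t)$, and one minimizes over $\alpha$.

Finally, let $\beta=(\beta_s)_{0\leq s\leq t}$ be the Brownian bridge from $0$ to $0$ with generator $\Delta$. Define a measure on triples $(t,x,\beta)$ by
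\[
d\mu=1_{\{x+\beta\subset\OO\}}\,\frac{dt}{t(4\pi t)^{d/2}}\,dx\,d\mathbb P(\beta).
\]
For every Borel function $f\geq0$,
\begin{equation}\label{loop}
\int f\Big(\int_0^tm(x+\beta_s)ds\Big)d\mu=\int_0^\infty f(y)\Theta[m](y)\frac{dy}y.
\end{equation}
This is the trace formula of Lieb \cite{Li}, who also combined it with the Jensen inequality. To check it in our setting, take $f(y)=y^k$ with an integer $k>d/2$. By the Markov property, both sides equal $(k-1)!\tr(m(-\Delta_D)^{-1})^k$, where $\Delta_D$ is the Dirichlet Laplacian. These moments are $O(k!\,C^k)$, so they determine the measure. The Markov property also gives
\begin{equation}\label{loop2}
\int\frac1t\int_0^tf\big(tm(x+\beta_s)\big)ds\,d\mu=\int_0^\infty\frac{dt}t\int_\OO e^{t\Delta_D}(x,x)f(tm(x))dx.
\end{equation}

\section{Proofs of the main lemmas.}

Let $\kappa=q$ for $\rho<\delta$ and $\kappa=1$ for $\rho\geq\delta$. We write $\|u\|_\kappa^2=\int_\OO\kappa|u|^2dx$. The weight $\kappa$ is bounded, it is bounded below on compact subsets of $\OO$, and $|q|\leq C\kappa$.

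\medskip\noindent
\textbf{Proof of Lemma \ref{L1}.} Let $m_T(\lambda_0)$ be the multiplicity of $\lambda_0>0$ as an ITE (zero if it is not an ITE). We will prove that
\begin{equation}\label{loc}
I(\lambda_0)\leq I(\lambda)\leq I(\lambda_0)+m_T(\lambda_0)\quad\text{for $\lambda$ close to }\lambda_0.
\end{equation}
This implies the lemma. Indeed, if $N_T(\lambda)<\infty$, then $I$ is constant between consecutive ITEs in $[1,\lambda]$, and it changes by at most $m_T$ at each of them.

\textit{Step 1. The spaces.} The operator $A_1(\lambda):H_0^2(\OO)\to L^2(\OO)$ is injective, by unique continuation applied to the extension by zero. Its range is closed, since $H^2_0$ is compactly embedded in $L^2$. Thus
\begin{equation}\label{perp}
X_\lambda^\perp=A_1(\lambda)H_0^2(\OO).
\end{equation}
It also follows that the orthogonal projection $P_\lambda$ onto $X_\lambda$ is continuous in $\lambda$, and that there are bounded operators $R_\lambda$ in $L^2(\OO)$, continuous in $\lambda$, with $A_1(\lambda)R_\lambda=1$.

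Let $\mathcal H=L^2(\OO,\kappa dx)\times H_0^1(\OO)$. Its closed subspace $\widehat Z_\lambda=\{(u,w)\in\mathcal H:A_1(\lambda)u=0\}$ contains $Z_\lambda$, although $Z_\lambda$ need not be dense in it. The form $Q_\lambda$ is bounded on $\mathcal H$ and continuous in $\lambda$. Write
\begin{equation}\label{split}
Q_\lambda(u,w)=\|\nabla w\|^2+\lambda\|u\|_\kappa^2+T_\lambda(u,w).
\end{equation}
Suppose that $\lambda_j\to\lambda$ and that $z_j\in\widehat Z_{\lambda_j}$ converge weakly to $z$. Then $z\in\widehat Z_\lambda$. Moreover, $w_j\to w$ in $L^2$, and $u_j\to u$ in $L^2_{loc}$ by interior elliptic estimates. Since $q-\kappa$ has compact support, $T_{\lambda_j}(z_j)\to T_\lambda(z)$. In particular, $Q_\lambda$ is coercive up to a compact term on $\widehat Z_\lambda$, and $I(\lambda)$ is finite.

\textit{Step 2. Removal of the Dirichlet eigenfunctions.} Let $D$ be the kernel of $A_1(\lambda_0)$ in $H_0^1(\OO)$, possibly trivial. For $\phi\in D$, put
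\[
\psi_\lambda=R_\lambda(n_1\phi),\qquad z_\phi=\big(\phi+(\lambda-\lambda_0)\psi_\lambda,\,-\phi\big)\in Z_\lambda,
\]
and let $S_\lambda=\{z_\phi:\phi\in D\}$. A direct calculation shows that the sesquilinear form associated with $Q_\lambda$ satisfies, for all $z=(u,w)\in\mathcal H$,
\[
Q_\lambda(z,z_\phi)=(\lambda-\lambda_0)\ell_\lambda(z,\phi),\qquad\ell_\lambda(z,\phi)=\int_\OO\big(n_1w\overline\phi+\lambda q(u+w)\overline{\psi_\lambda}\big)dx.
\]
The form $\ell_\lambda$ is bounded and continuous in $\lambda$. At $\lambda=\lambda_0$ we have $\ell_{\lambda_0}(z_\phi,\phi)=-\int n_1|\phi|^2dx$.

Let $Z'_\lambda\subset Z_\lambda$ and $\widehat Z'_\lambda\subset\widehat Z_\lambda$ be the subspaces on which $\ell_\lambda(\cdot,\phi)=0$ for all $\phi\in D$. For $\lambda$ near $\lambda_0$, the space $Z_\lambda$ is the $Q_\lambda$-orthogonal direct sum of $S_\lambda$ and $Z'_\lambda$. On $S_\lambda$, the form $Q_\lambda$ is positive for $\lambda<\lambda_0$, zero for $\lambda=\lambda_0$, and negative for $\lambda>\lambda_0$. This exactly compensates the jump of $N_1$, and so
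\begin{equation}\label{red}
I(\lambda)=\ind Q_\lambda|_{Z'_\lambda}-N_1(\lambda_0).
\end{equation}

Take a negative subspace of $Z'_{\lambda_0}$, apply $P_\lambda$ to the first component, and project onto $Z'_\lambda$ along $S_\lambda$. The subspace changes little and stays negative. This proves the first inequality in (\ref{loc}).

\textit{Step 3. Limits of negative subspaces.} Let $\lambda_j\to\lambda_0$, and let $Z'_{\lambda_j}$ contain negative subspaces of dimension $k$. We may assume that their $\mathcal H$-orthonormal bases converge weakly. Consider a linear combination of the basis vectors with fixed coefficients, not all zero. By (\ref{split}) and Step 1, its limit $z\in\widehat Z'_{\lambda_0}$ is non-zero and $Q_{\lambda_0}(z)\leq0$. Thus $Q:=Q_{\lambda_0}$ is non-positive on a $k$-dimensional subspace of $\widehat Z'_{\lambda_0}$. We claim that
\begin{equation}\label{alg}
k\leq\ind Q|_{Z'_{\lambda_0}}+\dim\mathcal K,\qquad\mathcal K=\{z\in\widehat Z'_{\lambda_0}:Q(z,z')=0\ \text{for all }z'\in Z'_{\lambda_0}\}.
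\end{equation}

We may assume that $\dim\mathcal K<\infty$. Decompose the closure of $Z'_{\lambda_0}$ into the positive, zero and negative spectral subspaces $Y_+,Y_0,Y_-$ of the restriction of $Q$. The form is coercive on $Y_+$, and the last two subspaces are finite-dimensional. Let $Y$ be the $Q$-orthogonal complement of $Y_+\oplus Y_-$ in $\widehat Z'_{\lambda_0}$. Then $Y_0\subset Y$, and $\mathcal K$ is the $Q$-orthogonal complement of $Y_0$ in $Y$. Hence $\dim Y<\infty$, and $\dim Y-\dim\mathcal K$ is the dimension of $Y_0$ modulo the null space of $Q|_Y$. Since $Q$ vanishes on $Y_0$, this dimension does not exceed the positive index of $Q|_Y$. Therefore $Q$ is positive on a subspace of $\widehat Z'_{\lambda_0}$ of codimension at most $\dim Y_-+\dim\mathcal K$. This proves (\ref{alg}).

\textit{Step 4. The inequality $\dim\mathcal K\leq m_T(\lambda_0)$.} Let $z=(u,w)\in\mathcal K$ and $v=u+w$. By Step 2, $z$ is $Q$-orthogonal to all of $Z_{\lambda_0}$. Testing with $(0,w')$ gives $A_2w=-\lambda_0qu$. It follows that $A_2v=0$ and $A_1w=-\lambda_0qv$. Testing with $(u',0)$ gives $qv\perp X_{\lambda_0}$. By (\ref{perp}), there is a unique $w_0\in H^2_0$ with $A_1w_0=-\lambda_0qv$.

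Thus $\phi=w-w_0\in D$. The pair $(u+\phi,v)$ solves the ITE problem, because $v-(u+\phi)=w_0$. If this pair is zero, then $z=-z_\phi\in S_{\lambda_0}\cap\widehat Z'_{\lambda_0}=\{0\}$. So $\mathcal K$ is embedded in the eigenspace. Together with (\ref{red}) and (\ref{alg}), this proves the second inequality in (\ref{loc}). \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{L2}.} The lower bound holds since $Q_\lambda(0,w)=a_2(w)$. For the upper bounds, we find subspaces of $Z_\lambda$ of controlled codimension on which $Q_\lambda\geq0$. As in \cite{LV2}, we discard the Dirichlet eigenvalues close to $\lambda$.

\textit{Step 1. The general case.} Fix $\varepsilon\in(0,\delta)$ and $\eta\in(0,1)$. Let $\chi\in C_0^\infty(\OO)$ be equal to one for $\rho\geq\varepsilon$. If $u\in X_\lambda$ and $\lambda\geq1$, the Caccioppoli inequality gives
\[
\|A_1(\chi u)\|=\|2\nabla\chi\cdot\nabla u+u\Delta\chi\|\leq C_\varepsilon\sqrt\lambda\,\|u\|_\kappa.
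\]
Require that $n_1\chi u$ be orthogonal to the Dirichlet eigenfunctions of $-n_1^{-1}\Delta$ with eigenvalues in $[(1-\eta)\lambda,(1+\eta)\lambda]$. By (\ref{w1}), these are at most $(C\eta+o(1))\lambda^{d/2}$ conditions. The spectral theorem now gives $\|\chi u\|^2\leq C_{\varepsilon,\eta}\lambda^{-1}\|u\|^2_\kappa$.

We bound $2|quw|$ by $\frac12q|u|^2+2q|w|^2$ for $\rho<\varepsilon$, and by $C_\eta|u|^2+\eta|w|^2$ elsewhere. Then
\[
Q_\lambda(u,w)\geq\int_\OO(|\nabla w|^2-\lambda\widetilde n|w|^2)dx+\big(\tfrac12-O(\lambda^{-1})\big)\lambda\|u\|_\kappa^2,\qquad\widetilde n=n_2+\eta+2q1_{\{\rho<\varepsilon\}}.
\]
Hence $\ind Q_\lambda\leq N[\widetilde n](\lambda)+(C\eta+o(1))\lambda^{d/2}$. It remains to apply (\ref{w1}) and let $\varepsilon,\eta\to0$.

\textit{Step 2. The smooth case: conditions on $u$.} Let $h=\lambda^{-1/2}$. We fix a large constant $M$, and then a constant $K\gg M$. Each $u\in X_\lambda$ has a trace $\varphi\in H^{-1/2}(\partial\OO)$, and
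\begin{equation}\label{green}
\int_\OO u\,\overline{A_1g}\,dx=-\int_{\partial\OO}\varphi\,\overline{\partial_\nu g}\,dS,\qquad g\in H^2\cap H_0^1.
\end{equation}
Given $\psi\in C^\infty(\partial\OO)$, consider the Cauchy problem $A_1g=0$ with $g=0$ and $\partial_\nu g=\psi$ on $\partial\OO$. Take the Taylor polynomial in $\rho$ of degree $r+1$ of its formal solution, and cut it off away from the boundary. We get $g$ with these Cauchy data and $|A_1g|\leq C\lambda^s\rho^r\|\psi\|_{H^s}$, where $s=s(r,d)$. By (\ref{fin}) and (\ref{green}),
\begin{equation}\label{trace}
\|\varphi\|_{H^{-s}}\leq C\lambda^s\|u\|_\kappa.
\end{equation}

Let $\Pi$ be the spectral projection of $-\Delta_{\partial\OO}$ onto $(K\lambda,\infty)$. Let $D_\lambda$ be the span of the Dirichlet eigenfunctions of $-n_1^{-1}\Delta$ with eigenvalues in $[\lambda-1,\lambda+1]$. We require that
\begin{equation}\label{cond}
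\varphi=\Pi\varphi,\qquad u\perp n_1D_\lambda.
\end{equation}
By (\ref{w2}) and the Weyl law on $\partial\OO$, these are $O(\lambda^{(d-1)/2})$ conditions.

\textit{Step 3. Consequences of (\ref{cond}).} Introduce normal coordinates in a thin boundary layer inside $\{\rho<\delta\}$. Consider tangential semiclassical pseudo-differential operators $\Psi$ whose symbols are supported in this layer and in the region $|\xi|^2>K/2$. We say that a family $f$, polynomially bounded in $L^2$, has \textit{low frequency} if $\Psi f$ and all its tangential derivatives are $O(h^\infty)$ in $L^2$ for every such $\Psi$. This property is preserved by multiplication by smooth functions.

We use the standard elliptic estimate. Let $g\in H^2\cap H_0^1$ be polynomially bounded, let $0\leq\lambda'\leq M\lambda$, and let $A_j(\lambda')g$ have low frequency. Then $g$ has low frequency, and $\|\Pi\partial_\nu g\|_{H^s}=O(h^\infty)$. Indeed, the tangential part of the symbol of $h^2A_j(\lambda')$ is positive and elliptic in our region, since $K\gg M$. The G\aa rding inequality applies to $\Psi g$, which vanishes on $\partial\OO$. It bounds $\Psi g$ in the semiclassical $H^1$-norm by $\Psi h^2A_j(\lambda')g$ and by $h$ times a slightly wider cutoff of $g$, up to $O(h^\infty)$. One iterates this bound and recovers the second normal derivative from the equation.

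In particular, normalized Dirichlet eigenfunctions of $-n_j^{-1}\Delta$ with eigenvalues at most $M\lambda$ have low frequency. So do their linear combinations of norm one, since the number of these eigenfunctions is polynomial in $\lambda$.

Now let $f$ have low frequency. Write $f=A_1g+n_1\phi$, where $\phi\in D_\lambda$, $g\in H^2\cap H^1_0$ and $\|\phi\|+\|g\|\leq C\|f\|$. Then $A_1g$ has low frequency. Formulas (\ref{green})--(\ref{cond}) give
\begin{equation}\label{small}
\int_\OO u\overline f\,dx=-\int_{\partial\OO}\varphi\,\overline{\Pi\partial_\nu g}\,dS=O(h^\infty)\|u\|_\kappa.
\end{equation}
This applies to normalized functions $f$ supported in $\{\rho\geq\delta\}$. Therefore $\int q|u|^2dx=(1+o(1))\|u\|_\kappa^2$. It also applies to $f=qw'$, where $w'$ is a normalized combination of Dirichlet eigenfunctions of $-n_2^{-1}\Delta$ with eigenvalues at most $M\lambda$.

\textit{Step 4. Conditions on $w$.} Require that the expansion of $w$ in the Dirichlet eigenfunctions of $-n_2^{-1}\Delta$ contain no eigenvalues below $\lambda+1$. These are $N_2(\lambda+1)=N_2(\lambda)+O(\lambda^{(d-1)/2})$ conditions. Write $w=w'+w''$, where $w'$ corresponds to the eigenvalues at most $M\lambda$. By (\ref{small}),
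\begin{align*}
Q_\lambda(u,w)\geq{}&c\|w'\|^2+c(M-1)\lambda\|w''\|^2+(1-o(1))\lambda\|u\|_\kappa^2\\
&-o(1)\|u\|_\kappa\|w'\|-C\lambda\|u\|_\kappa\|w''\|,
\end{align*}
where $c$ and $C$ do not depend on $M$. The right-hand side is non-negative if $M$ is large enough and $\lambda\to\infty$. Thus $\ind Q_\lambda\leq N_2(\lambda)+O(\lambda^{(d-1)/2})$. \qed

\section{Attachment. The class of eigenfunctions.}

Under (\ref{Hu}), conditions (\ref{p2}) mean that $u,v\in L^2(\OO)$ and $u-v\in H_0^2(\OO)$. This is the usual definition \cite{CV}. In \cite{LV1}, both functions are required to lie in $H^2(\OO)$. Under the assumptions of that paper, our definition gives the same eigenvalues and multiplicities.

The proof is the argument of \cite[Section 5]{LV1}. We have $|n-1|\geq c\rho$ near the boundary, so $u,v\in H^{-1}(\OO)$ by the Hardy inequality. As solutions of elliptic equations, they have Cauchy data that are distributions on $\partial\OO$ \cite{Ro}. These data coincide, since $u-v\in H_0^2$. Hence the difference of the two Dirichlet-to-Neumann maps (or its regular part, if $\lambda$ is a pole) takes the common Dirichlet datum to a smooth function. This difference is an elliptic pseudo-differential operator \cite[Lemma 1.1]{LV1}. So the datum is smooth, and $u,v\in C^\infty(\overline\OO)$.

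\begin{thebibliography}{99}

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \textit{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, AMS Transl. Ser. 2, 114 (1980).

\bibitem{BG} T. Branson, P. Gilkey, The asymptotics of the Laplacian on a manifold with boundary, Comm. PDE 15 (1990), 245--272.

\bibitem{CGH} F. Cakoni, D. Gintides, H. Haddar, The existence of an infinite discrete set of transmission eigenvalues, SIAM J. Math. Anal. 42 (2010), 237--255.

\bibitem{CV} F. Cakoni, M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

\bibitem{Da} E. B. Davies, \textit{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{Fr} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Rational Mech. Anal. 116 (1991), 153--160.

\bibitem{Ki} A. Kirsch, A note on Sylvester's proof of discreteness of interior transmission eigenvalues, C. R. Math. 354 (2016), 377--382.

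\bibitem{LV1} E. Lakshtanov, B. Vainberg, Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem, arXiv:1212.6785.

\bibitem{LV2} E. Lakshtanov, B. Vainberg, Weyl type bound on positive interior transmission eigenvalues, arXiv:1307.4503.

\bibitem{LV3} E. Lakshtanov, B. Vainberg, Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, arXiv:1401.6213.

\bibitem{Li} E. H. Lieb, The number of bound states of one-body Schr\"odinger operators and the Weyl problem, Proc. Sympos. Pure Math. 36 (1980), 241--252.

\bibitem{PS} H. Pham, P. Stefanov, Weyl asymptotics of the transmission eigenvalues for a constant index of refraction, arXiv:1309.3616.

\bibitem{Ro} Ya. Roitberg, \textit{Elliptic boundary value problems in the spaces of distributions}, Kluwer, 1996.

\bibitem{SV} Yu. Safarov, D. Vassiliev, \textit{The asymptotic distribution of eigenvalues of partial differential operators}, AMS, 1997.

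\bibitem{SS} V. Serov, J. Sylvester, Transmission eigenvalues for degenerate and singular cases, Inverse Problems 28 (2012), 065004.

\bibitem{Sy} J. Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators, SIAM J. Math. Anal. 44 (2012), 341--354.

\bibitem{Zw} M. Zworski, \textit{Semiclassical analysis}, AMS, 2012.

\end{thebibliography}

\end{document}
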